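\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\bp}{\tilde{*}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mal}{\operatorname{Mal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\BCH}{\operatorname{BCH}}
\newcommand{\tp}[1]{\lfloor #1\rfloor\,}

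\title{Hopf invariants of loops are logarithms of holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fundamental groups, Malcev Lie algebras, Harrison cohomology, Hopf invariants, flat connections}
\subjclass[2020]{55P62, 20F40, 55Q25}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gadish, Ozbek, Sinha and Walter that Hopf invariants make the zeroth Harrison cohomology of a space the universal Lie coalgebra paired with the Malcev Lie algebra of its fundamental group. The proof covers arbitrary fundamental groups, and polynomial and smooth forms alike. It uses no iterated integrals, no $A_\infty$ comparison and no presentation of the group. The only Hopf invariant it computes is that of $dt$ on the circle.
\end{abstract}

\maketitle

\section{Introduction}

Why do differential forms detect elements of a fundamental group $G=\pi_1(X)$? For abelian invariants there is a familiar answer. Given a homomorphism $\rho\colon G\to\R$, choose a function $f$ on the universal cover with $f(\gamma p)=\rho(\gamma)+f(p)$. Then $df$ descends to a closed form on $X$ with periods $\rho$, whose class does not depend on $f$. Every class arises in this way, because closed one-forms on the universal cover are exact.

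Gadish, Ozbek, Sinha and Walter \cite{GOSW} proved a nonabelian extension of this fact, with Harrison cohomology in place of $H^1$ and Hopf invariants in place of periods. We show that the argument above proves their theorem too. One replaces $\R$ by a nilpotent group, $f$ by a function $F$ with values in that group, and $df$ by $F^{-1}dF$.

Section~\ref{sec:def} sets up the Harrison complex and lists the textbook facts we quote. The proof itself consists of Lemma~\ref{lem:develop}, Proposition~\ref{prop:circle} and Lemma~\ref{lem:onto}, followed by a formal argument in Section~\ref{sec:main}. A reader who would like to see formulas first can start with Section~\ref{sec:heis}.

\subsection{Lie duals and Hopf invariants}\label{sec:duals}

The {\bf Malcev Lie algebra} of a group $G$ is $M=\Mal(G)=\varprojlim M/M_n$. Here $M/M_{n+1}$ is the largest rational Lie algebra of nilpotency class at most $n$ generated by symbols $\log\gamma$, for $\gamma\in G$, which satisfy the Baker--Campbell--Hausdorff relations $\log(\gamma\gamma')=\BCH(\log\gamma,\log\gamma')$; see \cite[Appendix A]{Quillen} and \cite[\S1.1]{GOSW}. We have $M_1=M$ and $[M,M_n]\subset M_{n+1}$. A linear map out of $M$ is {\bf continuous} if it vanishes on some $M_n$. Thus, for a nilpotent Lie algebra $\g$,
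\begin{equation}\label{eq:malcev}
\{\text{continuous Lie homomorphisms }\lambda\colon M\to\g\}\cong\Hom(G,\exp\g),
\qquad \lambda(\log\gamma)=\log\rho(\gamma).
\end{equation}

Throughout, $X$ is connected and pointed, and $G=\pi_1(X)$ is subject to no finiteness condition. Either $X$ is a simplicial set, $k=\Q$ and $A(X)$ is its algebra of polynomial forms, or $X$ is a manifold, $k=\R$ and $A(X)$ is its algebra of smooth forms. Coalgebras, tensor products and linear duals $(-)^\#$ are over $k$.

\begin{definition}
A {\bf Lie pairing} of a Lie coalgebra $(C,\delta)$ with $G$ is a map $\langle-,-\rangle\colon C\times M\to k$, linear over $k$ in the first variable and over $\Q$ in the second, such that
\[
\langle\delta c,\,a\otimes b\rangle=\langle c,[a,b]\rangle .
\]
We require each $\langle c,-\rangle$ to be continuous. A Lie pairing of $E$ is {\bf universal} if every Lie pairing of every Lie coalgebra $C$ is pulled back from it along a unique homomorphism $C\to E$.
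\end{definition}

Let $E(X)$ be the zeroth cohomology of the Harrison complex of $A(X)$. It is a Lie coalgebra, and there is a canonical isomorphism $\int_{S^1}\colon E(S^1)\to k$, both recalled in Section~\ref{sec:def}. The {\bf Hopf invariant} of $\tau\in E(X)$ on a based loop $\gamma$ is $\int_{S^1}\gamma^*\tau$. The main theorem of \cite{GOSW} is the following.

\begin{theorem}[Gadish--Ozbek--Sinha--Walter]\label{thm:main}
There is a unique Lie pairing of $E(X)$ with $G$ such that
\[
\langle\tau,\log\gamma\rangle=\int_{S^1}\gamma^*\tau
\]
for all $\tau\in E(X)$ and all based loops $\gamma$. This pairing is universal.
\end{theorem}

\begin{remark}
Continuity is implicit in \cite{GOSW}, where the proof of universality takes $C$ to be conilpotent and passes from logarithms to all of $M$ by density. We do not assume that $C$ is conilpotent. Nothing is lost by requiring continuity, since any pullback of the Hopf pairing is continuous. Section~\ref{sec:disc} shows that the requirement cannot be dropped.
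\end{remark}

\subsection{Holonomy}

We deduce Theorem~\ref{thm:main} from a description of the maps into $E(X)$.

\begin{theorem}\label{thm:hol}
Let $C$ be a finite-dimensional conilpotent Lie coalgebra, with dual Lie algebra $\g=C^\#$. There is a bijection $\rho\mapsto\chi_\rho$ from group homomorphisms $G\to\exp\g$ to Lie coalgebra homomorphisms $C\to E(X)$. It satisfies
\begin{equation}\label{eq:key}
\int_{S^1}\gamma^*\chi_\rho(c)=\bigl\langle c,\,\log\rho(\gamma)\bigr\rangle
\end{equation}
for all $c\in C$ and all based loops $\gamma$.
\end{theorem}

The map $\chi_\rho$ is built from a flat form with holonomy $\rho$. It is natural in $X$, so \eqref{eq:key} need only be checked on the circle. There we may take $F=e^{tx}$, for which $F^{-1}dF=x\,dt$, and \eqref{eq:key} reduces to $\int dt=1$.

\subsection{Relation to other work}

The proof in \cite[\S4]{GOSW} has two parts. The pairing is constructed from Chen's iterated integrals, and is identified with Hopf invariants using Gugenheim's $A_\infty$ de Rham theorem and an explicit inverse to Gugenheim's map. Universality is proved for free groups and then carried to two-complexes by a Lifting Criterion, which rests on the relative Harrison cohomology of a disk and an inductive correction of cochains. We need none of these steps, and the Lifting Criterion becomes a corollary (Section~\ref{sec:lift}). One could instead start from Chen's $\pi_1$ de Rham theorem \cite{Chen}, or from Gadish's universal property of bar cohomology \cite{Gadish}, and pass to indecomposables. That route assumes a theorem of comparable depth and still requires the comparison with Hopf invariants.

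The ingredients we use are classical. The study of $\pi_1$ through nilpotent flat connections goes back to Chen \cite{Chen} and Sullivan \cite{Sullivan}. Trivializing a unipotent flat bundle is the idea behind Hain's elementary proof of Chen's theorem \cite{Hain}, which is the closest precedent for our argument. Flat forms modulo based gauge equivalence are matched with representations by Goldman and Millson \cite{GM}, and Pridham \cite{Pridham} recovers pro-unipotent fundamental groups from functors on nilpotent Lie algebras. For a recent statement of the smooth nilpotent correspondence, see \cite[Theorem 5.1]{MacLean}. Lemma~\ref{lem:flat} is an instance of the relation between bar constructions and twisting morphisms \cite{Quillen,LV}. Harrison Hopf invariants are due to Sinha and Walter \cite{SW2}, and Wierstra \cite{Wierstra} related those of higher spheres to Maurer--Cartan elements. What we add is the observation that these ideas prove Theorem~\ref{thm:main} directly, with naturality replacing the calculation of Hopf invariants. We prove all that we need from this paragraph.

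\section{Definitions}\label{sec:def}

\subsection{Lie coalgebras and the Harrison complex}

A Lie coalgebra $C$ is {\bf conilpotent} if it is a union of subspaces $0=C_0\subset C_1\subset\cdots$ with $\delta C_n\subset C_{n-1}\otimes C_{n-1}$. Subcoalgebras inherit this property. By induction on $n$, each element of $C_n$ lies in a finite-dimensional subcoalgebra and annihilates all brackets of length $n+1$ in $C^\#$. So $C$ is the directed union of its finite-dimensional subcoalgebras, and their duals are nilpotent.

The {\bf cofree conilpotent Lie coalgebra} on a graded vector space $V$ is
\[
\E(V)=\bigoplus_{n\ge1}\bigl(\mathrm{Lie}(n)^\#\otimes V^{\otimes n}\bigr)_{S_n}.
\]
The index $n$ is the {\bf weight}, and $\pi\colon\E(V)\to V$ denotes projection to weight one. We use two standard facts \cite[\S3]{SW1}, dual to the facts that a free Lie algebra is free and is generated in weight one.
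\begin{enumerate}
\item[(E1)] If $C$ is conilpotent and placed in degree zero, each linear map $\omega\colon C\to V^0$ equals $\pi\widehat\omega$ for a unique homomorphism $\widehat\omega\colon C\to\E(V)$. Its image lies in $\E(V^0)$.
\item[(E2)] The kernel of the cobracket of $\E(V)$ is the weight one summand.
\end{enumerate}
Weight two is spanned by symbols $\tp{a}b$, which for $a,b\in V^0$ have cobracket $a\otimes b-b\otimes a$.

Let $A=k\oplus\bar A$ be an augmented commutative differential graded algebra in nonnegative degrees. Its {\bf Harrison complex} $\mE(A)$ is $\E(V)$, where $V$ is $\bar A$ with degrees lowered by one, so that $V^0=A^1$. The differential $d_\mE$ is the coderivation determined by
\[
\pi d_\mE(a)=-da,\qquad \pi d_\mE\bigl(\tp{a}b\bigr)=(-1)^{|a|}ab,\qquad \pi d_\mE=0\ \text{ in weights}\ge3,
\]
where $|a|$ is the degree in $A$. These are the conventions of \cite{GOSW}.

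The functor $\mE$ preserves quasi-isomorphisms. Indeed, the weight filtration is exhaustive and bounded below, and a quasi-isomorphism induces one on each graded piece by the K\"unneth theorem and the exactness of $S_n$-coinvariants.

\begin{lemma}\label{lem:Z}
If $H^0(A)=k$, then $H^0\mE(A)$ is a conilpotent Lie coalgebra, and some subcoalgebra $Z\subset\mE^0(A)$ consisting of cocycles maps isomorphically onto it.
\end{lemma}

\begin{proof}
Choose a complement $W$ to $dA^0$ in $A^1$. Then $A'=k\oplus W\oplus A^{\ge2}$ is a differential graded subalgebra, and its inclusion is a quasi-isomorphism. The complex $\mE(A')$ vanishes in negative degrees. Hence $H^0\mE(A)$ is a subcoalgebra of $H^*\mE(A)$, and the space $Z$ of zero-cocycles of $\mE(A')$ maps isomorphically onto it. For $z\in Z$, the element $\delta z\in\mE^0(A')^{\otimes2}$ is killed by $d_\mE\otimes1+1\otimes d_\mE$. These two terms land in different bidegrees, so each kills $\delta z$, and $\delta z\in Z\otimes Z$. The weight filtration shows that $Z$ is conilpotent.
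\end{proof}

\subsection{Flat forms}

From here through Section~\ref{sec:onto}, fix a finite-dimensional conilpotent Lie coalgebra $C$. Put $\g=C^\#$ and $N=\exp\g$. An element $\omega\in A^1\otimes\g$ is the same as a linear map $C\to A^1$. It is {\bf flat} if $d\omega+\frac12[\omega,\omega]=0$.

\begin{lemma}\label{lem:flat}
The homomorphism $\widehat\omega\colon C\to\mE(A)$ takes values in cocycles if and only if $\omega$ is flat.
\end{lemma}

\begin{proof}
Write $\delta c=\sum c'\otimes c''$. Since $\widehat\omega$ respects cobrackets, the weight two part of $\widehat\omega(c)$ is $\frac12\sum\tp{\omega(c')}\omega(c'')$. Therefore
\[
\pi d_\mE\,\widehat\omega(c)=-d\omega(c)-\tfrac12\sum\omega(c')\,\omega(c'')=-\bigl(d\omega+\tfrac12[\omega,\omega]\bigr)(c).
\]
So $\omega$ is flat exactly when $\pi d_\mE\widehat\omega=0$. Suppose that this holds, and that $d_\mE\widehat\omega$ vanishes on $C_{n-1}$. For $c\in C_n$ we have
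\[
\delta\bigl(d_\mE\widehat\omega(c)\bigr)=(d_\mE\widehat\omega\otimes\widehat\omega+\widehat\omega\otimes d_\mE\widehat\omega)(\delta c)=0 .
\]
By (E2), $d_\mE\widehat\omega(c)$ has weight one. It thus equals its projection, which is zero.
\end{proof}

A flat form therefore induces a homomorphism $[\widehat\omega]\colon C\to H^0\mE(A)$. By the uniqueness in (E1), this is natural in $A$.

By Birkhoff's theorem \cite{Birkhoff}, we may regard $\g$ as a Lie algebra of strictly upper triangular matrices. For a commutative differential graded algebra $B$, the BCH formula shows that $N(B)=\{e^u\mid u\in B^0\otimes\g\}$ is a group of matrices over $B^0$. Put $\theta(F)=F^{-1}dF$ for $F\in N(B)$. The formula for the derivative of the exponential and the Leibniz rule give
\begin{equation}\label{eq:theta}
\theta(e^u)=\sum_{n\ge0}\frac{(-\ad u)^n}{(n+1)!}\,du,
\qquad
\theta(Fe^u)=e^{-\ad u}\,\theta(F)+\theta(e^u).
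\end{equation}
In particular $\theta(F)\in B^1\otimes\g$. It is flat, because $d(F^{-1}dF)=-F^{-1}dF\,F^{-1}dF$.

\subsection{Spaces and loops}\label{sec:spaces}

Write $A=A(X)$, augmented at the basepoint, and $E(X)=H^0\mE(A)$. Let $(\tX,\bp)$ be the universal cover and put $\tA=A(\tX)$. Loops compose from left to right, and $G$ acts on $\tX$ on the left, so that the lift of $\gamma$ starting at $\bp$ ends at $\gamma\bp$. We identify $A$ with the invariant forms in $\tA$. We quote three facts about forms.
\begin{enumerate}
\item[(F1)] Integration identifies the cohomology of forms with ordinary cohomology over $k$ \cite[Theorem 10.15]{FHT}, \cite{BT}. In particular $H^0(A)=H^0(\tA)=k$ and $H^1(\tA)=0$.
\item[(F2)] Compatible polynomial functions on the faces of a simplex extend to a polynomial function on the simplex \cite[Lemma 10.7]{FHT}.
\item[(F3)] A smooth bundle with fiber diffeomorphic to a Euclidean space has a smooth section \cite[Chapter I, Theorem 5.7]{KN}. (If the base has boundary, first attach an open collar.)
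\end{enumerate}

By $S^1$ we mean $\R/\Z$ in the smooth case. In the simplicial case we mean any pointed oriented polygon, with edges directed arbitrarily. Every element of $G$ is then represented by a based map $S^1\to X$. The universal cover of $S^1$ has a coordinate function $t$, affine on edges in the simplicial case, which vanishes at $\bp$ and increases by $1$ under the generator of $\pi_1(S^1)$. By (F1), the inclusion $k\oplus k\,dt\subset A(S^1)$ is a quasi-isomorphism. A free Lie algebra on one generator of degree zero is one-dimensional, so
\begin{equation}\label{eq:circle}
\mE(k\oplus k\,dt)=\E(k\,dt)=k\,dt .
\end{equation}
Hence $E(S^1)$ has basis $[dt]$, and the canonical isomorphism is given by $\int_{S^1}[dt]=1$.

\section{Central construction: developing maps and the circle}

\subsection{From representations to Harrison classes}

\begin{definition}
A {\bf developing map} for a homomorphism $\rho\colon G\to N$ is an element $F\in N(\tA)$ such that $F(\bp)=1$ and $F\circ\gamma=\rho(\gamma)F$ for all $\gamma\in G$.
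\end{definition}

Multiplying $F$ on the left by a constant does not change $\theta(F)$. So for a developing map, $\theta(F)$ is invariant, and is a flat element of $A^1\otimes\g$.

\begin{lemma}\label{lem:develop}
Every $\rho$ has a developing map $F$. The homomorphism
\[
\chi_\rho:=\bigl[\widehat{\theta(F)}\bigr]\colon C\to E(X)
\]
does not depend on $F$.
\end{lemma}

\begin{proof}
It is enough to find an equivariant $F$, since we can then replace it by $F\cdot F(\bp)^{-1}$. In the smooth case, equivariant maps are sections of the bundle $\tX\times_GN\to X$, and (F3) provides one. In the simplicial case we work up the skeleta of $\tX$, on whose simplices $G$ acts freely. For one nondegenerate simplex in each orbit, extend $\log F$ from the boundary by (F2), and define $F$ on the rest of the orbit by equivariance.

Let $F_0$ and $F_1$ be developing maps for $\rho$. Then $F_0^{-1}F_1$ is invariant and equals $1$ at $\bp$, so it is $e^u$ for some $u\in\bar A^0\otimes\g$. Let $k[v,dv]$ be the polynomial forms on a line, and consider the augmented algebra
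\[
B=k\oplus\bigl(\bar A\otimes k[v,dv]\bigr)\ \subset\ \tA\otimes k[v,dv].
\]
The flat form $\Omega=\theta(F_0e^{vu})$ lies in $B^1\otimes\g$ by \eqref{eq:theta}. The evaluations $\epsilon_0,\epsilon_1\colon B\to A$ at $v=0,1$ send $\Omega$ to $\theta(F_0)$ and $\theta(F_1)$. Both are left inverse to the quasi-isomorphism $A\subset B$, so they induce the same map on $H^0\mE$. Composing that map with $[\widehat\Omega]$ gives $[\widehat{\theta(F_0)}]=[\widehat{\theta(F_1)}]$.
\end{proof}

A based map $f\colon Y\to X$ lifts to universal covers, and the lift pulls a developing map for $\rho$ back to one for $\rho f_*$. Thus
\begin{equation}\label{eq:natural}
f^*\circ\chi_\rho=\chi_{\rho f_*}.
\end{equation}

\subsection{The circle}

\begin{proposition}\label{prop:circle}
Formula \eqref{eq:key} holds for every $\rho\colon G\to N$.
\end{proposition}

\begin{proof}
Let $\gamma\colon S^1\to X$ be a based loop, and put $x=\log\rho(\gamma)$. By \eqref{eq:natural}, we may compute $\gamma^*\chi_\rho$ from any developing map for $\rho\gamma_*\colon\Z\to N$. Choose $F=e^{tx}$, so that $\theta(F)=x\,dt$. This form has coefficients in the subalgebra $k\oplus k\,dt$, whose Harrison complex lies in weight one by \eqref{eq:circle}. Therefore $\widehat{\theta(F)}(c)=\langle c,x\rangle\,dt$, which has integral $\langle c,x\rangle$.
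\end{proof}

\section{Structural theorems}

\subsection{From Harrison classes to representations}\label{sec:onto}

\begin{lemma}\label{lem:onto}
Every homomorphism $\varphi\colon C\to E(X)$ equals $\chi_\rho$ for some $\rho\colon G\to N$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to the subcoalgebra $Z$ of Lemma~\ref{lem:Z}. By (E1) and Lemma~\ref{lem:flat}, the lift is $\widehat\omega$ for a flat $\omega\in A^1\otimes\g$. We must show that $\omega=\theta(F)$ for a developing map $F$.

We solve $\theta(F)=\omega$ in $N(\tA)$ along the lower central series $\g=\g_1\supset\g_2\supset\cdots$, starting from $F=1$. Suppose that $\eta=\omega-\theta(F)$ lies in $\tA^1\otimes\g_n$. Since $\omega$ and $\theta(F)$ are both flat,
\[
d\eta=-[\theta(F),\eta]-\tfrac12[\eta,\eta]\equiv0\pmod{\g_{n+1}}.
\]
As $H^1(\tA)=0$, there is $u\in\tA^0\otimes\g_n$ with $du\equiv\eta$ modulo $\g_{n+1}$. By \eqref{eq:theta},
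\[
\theta(Fe^u)\equiv\theta(F)+du\equiv\omega\pmod{\g_{n+1}}.
\]
After finitely many steps we have $\theta(F)=\omega$. Multiplying on the left by a constant, we arrange that $F(\bp)=1$.

For $\gamma\in G$, invariance of $\omega$ gives $\theta(F\circ\gamma)=\theta(F)$, and hence $d\bigl((F\circ\gamma)F^{-1}\bigr)=0$. So $F\circ\gamma=\rho(\gamma)F$ for a constant $\rho(\gamma)\in N$. Applying this identity twice gives $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$. Thus $F$ is a developing map for $\rho$, and $\varphi=\chi_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Lemma~\ref{lem:develop} defines $\rho\mapsto\chi_\rho$. Proposition~\ref{prop:circle} gives \eqref{eq:key}, which recovers $\rho$ from $\chi_\rho$, so the map is injective. Lemma~\ref{lem:onto} says that it is surjective.
\end{proof}

Every class in $E(X)$ lies in a finite-dimensional subcoalgebra. So Theorem~\ref{thm:hol} also shows that $\int_{S^1}\gamma^*\tau$ depends only on the class of $\gamma$ in $G$.

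\subsection{Proving the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that a Lie pairing of $C$ and a homomorphism $\varphi\colon C\to E(X)$ {\bf match} if
\[
\langle c,\log\gamma\rangle=\int_{S^1}\gamma^*\varphi(c)\qquad\text{for all }c\in C,\ \gamma\in G .
\]
We claim that matching is a bijection between pairings and homomorphisms when $C$ is conilpotent. If $C$ is also finite-dimensional, a Lie pairing is just a continuous Lie homomorphism $M\to C^\#$, and the claim is \eqref{eq:malcev} combined with Theorem~\ref{thm:hol}. In general, apply this to each finite-dimensional subcoalgebra of $C$. By uniqueness the results are compatible with inclusions, so they assemble over $C$.

Take $C=E(X)$, which is conilpotent by Lemma~\ref{lem:Z}. The pairing matching the identity is the unique Lie pairing asserted in the theorem. Its pullback along any $\varphi\colon C\to E(X)$ matches $\varphi$. So the claim says that it is universal among pairings of conilpotent coalgebras.

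Finally, let $C$ be any Lie coalgebra with a Lie pairing, and let $\overline C$ be its image in $\Hom_\Q(M,k)$. The space $\overline C\otimes\overline C$ embeds in the functions on $M\times M$, so the cobracket and the pairing descend to $\overline C$. Let $\overline C_n$ consist of the elements vanishing on $M_{n+1}$. These subspaces exhaust $\overline C$ by continuity, and $\delta\overline C_n\subset\overline C_{n-1}\otimes\overline C_{n-1}$ because $[M,M_n]\subset M_{n+1}$. So $\overline C$ is conilpotent, and we obtain a homomorphism $C\to\overline C\to E(X)$ preserving the pairings. For $C=E(X)$ this composite must be the identity, by the conilpotent case. Hence $E(X)$ injects into $\Hom_\Q(M,k)$, which gives uniqueness for every $C$.
\end{proof}

\begin{corollary}
If $G$ is finitely generated, the pairing identifies $E(X)$ with the space of continuous linear maps $M\to k$.
\end{corollary}

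\begin{proof}
Injectivity was just proved. Each $M/M_n$ is finite-dimensional, so $\Hom_\Q(M/M_n,k)$ is a Lie coalgebra with a tautological Lie pairing. By universality, all its elements come from $E(X)$.
\end{proof}

\subsection{The Lifting Criterion}\label{sec:lift}

The criterion of \cite[\S4.2]{GOSW} is the case of the following in which $Y$ is the one-skeleton of a two-complex $X$.

\begin{corollary}
Let $i\colon Y\to X$ be a based map of connected spaces which is onto on $\pi_1$, with kernel normally generated by a set $R$. Then $i^*$ maps $E(X)$ isomorphically onto the largest subcoalgebra $E_R\subset E(Y)$ whose Hopf invariants vanish on $R$.
\end{corollary}

\begin{proof}
The image of $i^*$ is a subcoalgebra vanishing on $R$, so it lies in $E_R$. Let $C\subset E_R$ be a finite-dimensional subcoalgebra, and write its inclusion into $E(Y)$ as $\chi_\rho$. By \eqref{eq:key}, $\rho$ kills $R$, so $\rho=\bar\rho\,i_*$ for some $\bar\rho$. By \eqref{eq:natural}, $i^*\chi_{\bar\rho}$ is the inclusion of $C$. Thus $i^*$ maps onto $E_R$.

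Now take $C=i^*D$, where $D\subset E(X)$ is any finite-dimensional subcoalgebra. Since $i_*$ is onto, $\chi_{\bar\rho}\,i^*\colon D\to E(X)$ preserves all Hopf invariants. By Theorem~\ref{thm:hol} it is the inclusion of $D$, so $i^*$ is injective on $D$.
\end{proof}

\section{Examples}

\subsection{Weight two}\label{sec:heis}

Let $\g$ be the Heisenberg algebra, with basis $x$, $y$ and $z=[x,y]$, and let $\zeta\in C$ be the coefficient of $z$. A form $\omega=\alpha x+\beta y+\sigma z$ is flat when $\alpha$ and $\beta$ are closed and $d\sigma+\alpha\beta=0$. In that case $\widehat\omega(\zeta)=\tp{\alpha}\beta+\sigma$. Write the developing map as $F=\exp(px+qy+mz)$. By \eqref{eq:theta},
\[
\alpha=dp,\qquad\beta=dq,\qquad\sigma=dm-\tfrac12(p\,dq-q\,dp).
\]
If $\tilde\gamma$ is the lift of $\gamma$ starting at $\bp$, then \eqref{eq:key} reads
\[
\int_{S^1}\gamma^*\bigl(\tp{\alpha}\beta+\sigma\bigr)=m(\gamma\bp)=\int_\gamma\sigma+\frac12\int_{\tilde\gamma}(p\,dq-q\,dp).
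\]
The last term is the signed area swept out by the plane curve $(p,q)$. On a wedge of two circles $a$ and $b$, with dual forms $\alpha$ and $\beta$ and with $\sigma=0$, it equals $1$ on $aba^{-1}b^{-1}$ and $\frac12$ on $ab$. These values are obtained by weight reduction in \cite[\S3.1 and \S5.5]{GOSW}.

\subsection{Continuity is needed}\label{sec:disc}

Let $G$ be free on $a$ and $b$, and let $k=\Q$. Consider the Lie algebra $L=\Q x\ltimes\Q[[w]]$, in which $\Q[[w]]$ is abelian and $[x,p]=wp$. It is an inverse limit of nilpotent Lie algebras, so there is a homomorphism $M\to L$ with $\log a\mapsto x$ and $\log b\mapsto1$. Choose a linear functional $\ell$ on $\Q[[w]]$ with $\ell(w^n)=1$ for all $n\ge0$. Let $C$ be the Lie coalgebra with basis $\xi,c_0,c_1,\dots$ and
\[
\delta\xi=0,\qquad\delta c_n=\xi\otimes c_{n+1}-c_{n+1}\otimes\xi .
\]
The formulas $\langle\xi,\mu x+p\rangle=\mu$ and $\langle c_n,\mu x+p\rangle=\ell(w^np)$ pair $C$ with $L$, and hence with $M$, compatibly with brackets. But $c_0$ takes the value $1$ on $(\ad\log a)^n(\log b)$ for every $n$, whereas each class in $E(X)$ vanishes on all sufficiently long brackets. So this pairing is not pulled back from $E(X)$.

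\end{document}
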